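\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\dII}{d_{\mathrm{II}}}

\begin{document}

\title{Hadamard Matrices and the Neighbors of Extremal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B20; Secondary 94B05, 11H71}

\keywords{Hadamard matrix, self-dual code, unimodular lattice,
neighbor, frame}


\begin{abstract}
Munemasa and Tamura proved that the ternary code, the $\Z_4$-code
and the even unimodular lattice attached to a Hadamard matrix of
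order $48$ are either all extremal or all non-extremal.
We strengthen this theorem in two ways. First, for every such matrix,
the numbers of vectors of norm $4$ which obstruct the extremality of
the $\Z_4$-code and of the lattice lie between $A_{12}$ and $2A_{12}$,
where $A_{12}$ is the number of ternary codewords of weight $12$.
Second, the Hadamard matrix need not be assumed.
Two neighboring even unimodular lattices of dimension $48$ have
together at least $96$ vectors of norm $4$. If they have fewer than
$192$, or if one is extremal and the other has fewer than $480$,
then they come from a Hadamard matrix with extremal codes.
We also extend the comparison of minimum norms to all factorizations
$n=4\ell m$ of the order, with no condition of parity or coprimality.
This gives an equivalence of three extremality conditions in order $32$.
\end{abstract}

\maketitle

\section{Introduction}
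A matrix $H$ of order $n$ with entries $\pm1$ is a Hadamard matrix
if $HH^T=nI$, and it is normalized if its first row is the all-one
vector $\allone$. Suppose that $n=4\ell m$, where $m$ is odd and
prime to $\ell$. Then the columns of $H$ span a self-dual code $C_m$
over $\Z_m=\Z/m\Z$. If $H$ is normalized and $J$ is the all-one matrix,
then the rows of $\frac12(H+J)$ span a self-dual code $C'_\ell$ over
$\Z_\ell$. Assmus and Key \cite[p.~286]{AK} noticed from the list of
Hadamard matrices of order $24$ that $C_3$ is extremal exactly when
$C'_2$ is. Munemasa and Tamura \cite{MT} explained this by showing that
the unimodular lattices of $C_m$ and $C'_\ell$ share, up to isometry,
a sublattice of index $2$. This sublattice lies in a third unimodular
lattice $\Lambda(H)$, and the minimum norms are compared in
\cite[Theorem~14, Corollary~15]{MT}. For order $48$, they used the complete
weight enumerator of an extremal ternary code \cite{Gab,Koch} to prove that
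the extremality of $C_3$, of $C'_4$ and of $\Lambda(H)$ are equivalent
\cite[Theorem~19]{MT}.

Koch \cite{Koch} had shown that an extremal ternary self-dual code of
length $48$ gives an extremal even unimodular lattice, and every such code
is generated by a Hadamard matrix \cite[Theorem~20]{MT}.
Only two such codes are known, and any other has no automorphism of prime
order at least $5$ \cite{Nebe48}. On the other hand, four extremal even
unimodular lattices of dimension $48$ are known \cite{Nebe4}.
Nebe \cite[Section~3.1]{Nebe} proved that such a lattice comes from
an extremal ternary code if and only if it has a vector of norm $12$
whose inner product with exactly $94$ minimal vectors is $6$.
Neighbors in dimension $48$ are also studied in \cite{HKMV}, and
Hadamard matrices in extremal ternary codes of lengths $36$ and $60$
in \cite{AHM,Ton}.

The purpose of this paper is to strengthen both the conclusion and the
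scope of the theorem on order $48$. Write $\tau(X)$ for the number of
vectors of norm $4$ in a set $X$, and $A_i$ for the number of codewords of
weight $i$ in $C_3$. The lattice $A(C'_4)$ of $C'_4$ has $96$ trivial
vectors of norm $4$. We show in Theorem~\ref{thm:count} that, for every
Hadamard matrix of order $48$, both $\tau(A(C'_4))-96$ and $\tau(\Lambda(H))$
lie between
\[
A_{12}+9A_9+15A_6\quad\text{and}\quad 2A_{12}-6A_9-42A_6,
\]
and we determine their sum. Both bounds are attained, and
\cite[Theorem~19]{MT} is the case in which these numbers vanish.
In Theorem~\ref{thm:main}, we start from an arbitrary pair of neighboring
even unimodular lattices $\Lambda,\Lambda'$ of dimension $48$, with no
matrix and no code given. We show that
$\tau(\Lambda)+\tau(\Lambda')\ge96$, and that equality holds exactly when the
pair comes from a Hadamard matrix with extremal codes.
Equality is already forced if the sum is less than $192$, or if it is less
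than $480$ and $\Lambda\cap\Lambda'$ has no vector of norm $4$.
It follows that the Hadamard hypothesis is necessary on the $\Z_4$ side
(Corollary~\ref{cor:Z4}), and that ``exactly $94$'' in Nebe's criterion can be
weakened to ``at least $80$'' (Corollary~\ref{cor:lattice}).

In Section~2, we describe the lattices of \cite{MT} by a pair of frames.
This description works for every factorization $n=4\ell m$.
The two codes need no longer be self-dual, but the self-dual codes
containing them correspond bijectively. In Section~3, we extend the
comparison of minimum norms to these codes. The three extremality
conditions turn out to be equivalent also in order $32$, while they
never hold together in orders $36$ and $60$.
Section~4 contains the results on dimension $48$. It does not use
complete weight enumerators.

\section{Frames of Hadamard matrices}

We refer to \cite{SPLAG} for standard facts on codes and lattices.
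The norm of a vector $x$ is $\|x\|^2=(x,x)$, and the least norm of a nonzero
vector of a set $X$ is denoted by $\min X$. Two unimodular lattices are
neighbors if their intersection has index $2$ in both.
The Euclidean norm of $u\in\Z_k^n$ is the least norm of a vector of $\Z^n$
which reduces to $u$. For even $k$, a self-dual code over $\Z_k$ is
type~II if all Euclidean norms are divisible by $2k$.

A $k$-frame of $\R^n$ is a sequence $\cE=(e_1,\dots,e_n)$ of mutually
orthogonal vectors of norm $k$. We call $v=((x,e_1),\dots,(x,e_n))$ the
$\cE$-coordinates of $x$, so that $\|v\|^2=k\|x\|^2$.
For a code $D\subset\Z_k^n$, let $A_\cE(D)$ be the lattice of all $x$ whose
$\cE$-coordinates are integral and reduce to a codeword of $D$.
It is isometric to the usual lattice
\[
A(D)=\frac{1}{\sqrt k}\{v\in\Z^n\mid v\bmod k\in D\}.
\]
The map $D\mapsto A_\cE(D)$ is a bijection from the codes onto the lattices
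between $\langle\cE\rangle$ and $\langle\cE\rangle^*$, and
$A_\cE(D^\perp)=A_\cE(D)^*$. For even $k$, the lattice $A_\cE(D)$ is even
unimodular if and only if $D$ is type~II \cite{BDHO}.

Let $H=(h_{ij})$ be a Hadamard matrix of order $n=4\ell m$, where
$\ell,m\ge2$ are arbitrary integers. Let $r_1,\dots,r_n$ be its rows and
$c_1,\dots,c_n$ its columns. We define
\[
C_m=\langle\tfrac12(c_i\pm c_j)\mid 1\le i,j\le n\rangle\subset\Z_m^n,\qquad
C'_\ell=\langle\tfrac12(r_i\pm r_j)\mid 1\le i,j\le n\rangle\subset\Z_\ell^n.
\]
If $m$ is odd, then $C_m$ is spanned by the columns of $H$. If $H$ is
normalized, then $C'_\ell$ is spanned by the rows of $\frac12(H+J)$.
So the notation agrees with that of Section~1.

Take an $m$-frame $\cE=(e_1,\dots,e_n)$ and set
$f_j=\frac{1}{2m}\sum_ih_{ij}e_i$. Then $\cF=(f_1,\dots,f_n)$ is an
$\ell$-frame, and
\begin{equation}\label{eq:ef}
(e_i,f_j)=\tfrac12h_{ij}.
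\end{equation}
Define
\begin{align*}
M&=\langle e_i\pm e_j,\ f_i\pm f_j\mid1\le i,j\le n\rangle,\\
\tM&=\{x\in\R^n\mid(x,e_i)\in\Z\text{ and }(x,f_i)\in\Z\text{ for all }i\}.
\end{align*}
By (\ref{eq:ef}), the generators of $M$ lie in $\tM$. They have even norms,
so $M$ is an even lattice. For a lattice $\Gamma$ with
$M\subset\Gamma\subset\tM$, we set
\[
\Gamma_1=\Gamma\cup(\Gamma+e_1),\qquad
\Gamma_2=\Gamma\cup(\Gamma+f_1),\qquad
\Gamma_3=\Gamma\cup(\Gamma+e_1+f_1).
\]
None of $e_1$, $f_1$, $e_1+f_1$ lies in $\tM$, while their doubles lie in $M$.
Thus these are lattices containing $\Gamma$ with index $2$. They do not change
if we permute or negate the vectors of $\cE$ or of $\cF$, which amounts
to replacing $H$ by an equivalent matrix.

\begin{lem}\label{lem:dual}
We have
\[
M_1=A_\cE(C_m),\quad M_1^*=\tM_1,\quad
M_2=A_\cF(C'_\ell),\quad M_2^*=\tM_2.
\]
Consequently, the codes $C_m$ and $C'_\ell$ are self-orthogonal, and
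\[
C_m^\perp/C_m\cong\tM/M\cong{C'_\ell}^\perp/C'_\ell.
\]
If $(\ell,m)=1$, then $M=\tM$ and both codes are self-dual.
\end{lem}
\begin{proof}
The lattice $M_1$ is generated by $\cE$ and the vectors $f_i\pm f_j$, whose
$\cE$-coordinates are $\frac12(c_i\pm c_j)$. Thus $M_1=A_\cE(C_m)$.
For $x\in M^*$, the numbers $(x,e_i)$ lie in $\frac12\Z$ and are congruent
modulo $\Z$, and the same is true of the numbers $(x,f_i)$. Hence
\[
M^*\to(\tfrac12\Z/\Z)^2,\qquad x\mapsto((x,e_1),(x,f_1))
\]
is a homomorphism with kernel $\tM$. It maps $e_1$ to $(0,\frac12)$ and
$f_1$ to $(\frac12,0)$. Therefore
$M_1^*=\{x\in M^*\mid(x,e_1)\in\Z\}=\tM_1$.
Since $\tM+M_1=\tM_1$ and $\tM\cap M_1=M$, we obtain
\begin{equation}\label{eq:iso}
\tM/M\cong\tM_1/M_1\cong C_m^\perp/C_m.
\end{equation}
The statements on $C'_\ell$ follow by symmetry. In particular, $\tM/M$ is
annihilated by both $\ell$ and $m$, which gives the last assertion.
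\end{proof}

Let $\cS$ be the set of self-dual codes over $\Z_m$ which contain $C_m$ and,
if $m$ is even, are type~II. Define $\cS'$ in the same way from $C'_\ell$.
Let $\cG$ be the set of even lattices $\Gamma$ of determinant $4$ with
$M\subset\Gamma\subset\tM$.

\begin{lem}\label{lem:bij}
The set $\cG$ is not empty, and the equations
\[
\Gamma_1=A_\cE(D),\qquad\Gamma_2=A_\cF(D')
\]
define bijections $\Gamma\mapsto D$ from $\cG$ onto $\cS$ and
$\Gamma\mapsto D'$ from $\cG$ onto $\cS'$.
For $\Gamma\in\cG$, the lattice $\Gamma_3$ is unimodular, and it is even if and
only if $\ell+m$ is odd.
\end{lem}
\begin{proof}
By (\ref{eq:iso}), the equation $\Gamma_1=A_\cE(D)$ gives a bijection between the
lattices $\Gamma$ with $M\subset\Gamma\subset\tM$ and the codes $D$ with
$C_m\subset D\subset C_m^\perp$.
The vectors $e_1$, $f_1$, $e_1+f_1$ have norms $m$, $\ell$, $\ell+m\pm1$, and
have integral inner products with $\tM$. So each of
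$\Gamma_1,\Gamma_2,\Gamma_3$ is unimodular if and only if $\Gamma$ is integral of
determinant $4$. Assume this. If $m$ is even, then $\Gamma_1$ is even if and only
if $\Gamma$ is. If $m$ is odd, then $\Gamma$ is always even, since for $x\in\Gamma$
\[
m\|x\|^2=\sum_i(x,e_i)^2\equiv\sum_ih_{i1}(x,e_i)=2m(x,f_1)\equiv0\pmod2.
\]
This gives the first bijection, and the second follows by symmetry.
The parity of $\Gamma_3$ is that of $\|e_1+f_1\|^2$.

It remains to show that $\cS$ is not empty. By the four-square theorem,
$\Z^4$ contains a $k$-frame for every $k\ge1$. Hence $\Z^n$ contains an $m$-frame.
If $m$ is even, then $8\mid n$, and $E_8^{n/8}\supset\sqrt2\Z^n$ contains an
$m$-frame. Thus there is a self-dual code $D_0\subset\Z_m^n$, which is
type~II if $m$ is even. The code $D=C_m+(D_0\cap C_m^\perp)$ satisfies
\[
D^\perp=C_m^\perp\cap(D_0+C_m)=D.
\]
If $m$ is even, then the integral lattice $A_\cE(D)$ is the sum of the even
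lattice $M_1$ and a sublattice of $A_\cE(D_0)$, so it is even. Hence $D\in\cS$.
\end{proof}

If $(\ell,m)=1$, then $\Gamma=M$, $D=C_m$ and $D'=C'_\ell$, and we write
$\Lambda(H)=M_3$. For odd $m$, the lattices $M$ and $\Lambda(H)$ are those
denoted by $B(C_m)$ and $\Lambda(C_m)$ in \cite{MT}.

\section{Minimum norms of codes of Hadamard matrices}

Throughout this section, $\Gamma\in\cG$, $D\in\cS$ and $D'\in\cS'$ correspond to
each other under Lemma~\ref{lem:bij}. A type~II lift of $u\in D$ is a vector
$v\in\Z^n$ with $v\bmod m=u$ and $(v,c_1)\equiv0\pmod{2m}$.
Let $\dII(D)$ be the least norm of a type~II lift of a nonzero codeword.
For $D'$, we make the same definitions with $\ell$ and $r_1$ in place of $m$ and $c_1$.
In the terminology of \cite{MT}, $\dII(D)$ is the minimum even norm when $m$ is odd,
and $\dII(D')$ is the minimum type~II norm when $H$ is normalized.

\begin{thm}\label{thm:min}
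Let $H$ be a Hadamard matrix of order $n=4\ell m$, where $\ell,m\ge2$.
Let $\mu$ be the least integer with $\mu\ge\max\{\ell,m\}$ and
$\mu\equiv\ell+m+1\pmod2$. Then the following statements hold.
\begin{itemize}
\item[{\rm(i)}]
For every $k$, the codewords of $D$ have as many type~II lifts of norm $km$ as the
codewords of $D'$ have of norm $k\ell$. Moreover,
\[
\min\Gamma=\min\{2m,\dII(D)/m\}=\min\{2\ell,\dII(D')/\ell\}.
\]
\item[{\rm(ii)}]
We have $\min(\Gamma+e_1)=m$, $\min(\Gamma+f_1)=\ell$ and
\[
\mu\le\min(\Gamma+e_1+f_1)\le\ell+m-1.
\]
\item[{\rm(iii)}]
For $d\le\min\{2\ell,2m\}$, the conditions $\dII(D)\ge dm$, $\dII(D')\ge d\ell$
and $\min\Gamma\ge d$ are equivalent. If also $d\le\mu$, then they are equivalent
to $\min\Gamma_3\ge d$.
\end{itemize}
\end{thm}
\begin{proof}
(i) If $x\in\Gamma_1$ has $\cE$-coordinates $v$, then $(x,f_1)=(v,c_1)/2m$.
This is an integer if and only if $x\in\Gamma$. So the type~II lifts of the
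codewords of $D$ are the $\cE$-coordinates of the vectors of $\Gamma$.
Likewise, those for $D'$ are the $\cF$-coordinates of the same vectors.
The nonzero type~II lifts of $0\in D$ have least norm $2m^2$, and those of
$0\in D'$ have least norm $2\ell^2$.

(ii) If $x$ lies in $\Gamma+e_1$ or $\Gamma+e_1+f_1$, then its $\cF$-coordinates
lie in $\frac12+\Z$, so $\|x\|^2\ge n/4\ell=m$. In the same way,
$\|x\|^2\ge\ell$ on $\Gamma+f_1$ and $\Gamma+e_1+f_1$. The norms in the last coset
are congruent to $\ell+m+1$ modulo $2$. The upper bounds are given by
$e_1$, $f_1$ and $e_1-h_{11}f_1$.

(iii) This follows from (i) and (ii).
\end{proof}

We recall the bounds which define extremality. A ternary self-dual code of
length $n$ has minimum weight at most $3\lfloor n/24\rfloor+3$ for $n<12$ and,
in general, at most $3\lfloor n/12\rfloor+3$; a binary type~II code has minimum
weight at most $4\lfloor n/24\rfloor+4$ \cite{MS}. A type~II code over $\Z_4$ has
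minimum Euclidean norm at most $8\lfloor n/24\rfloor+8$ \cite{BSBM}.
A unimodular lattice of dimension $n\ne23$ has minimum norm at most
$2\lfloor n/24\rfloor+2$ \cite{RS}. A code or a lattice is extremal if it attains
its bound. The first new case of Theorem~\ref{thm:min} in which this matters is
$(\ell,m)=(2,4)$.

\begin{cor}\label{cor:32}
Let $H$ be a Hadamard matrix of order $32$, and let $(\ell,m)=(2,4)$.
The following statements are equivalent:
\begin{itemize}
\item[{\rm(i)}] the binary code $D'$ is extremal,
\item[{\rm(ii)}] the $\Z_4$-code $D$ is extremal,
\item[{\rm(iii)}] the odd unimodular lattice $\Gamma_3$ is extremal.
\end{itemize}
\end{cor}
\begin{proof}
A nonzero word of $D'$ has a type~II lift with entries $0,\pm1$, since changing
one sign changes the inner product with $r_1$ by $2$. So $\dII(D')$ is the
minimum weight of $D'$. As $\mu=5$, Theorem~\ref{thm:min}~(iii) shows that (i) and
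(iii) are both equivalent to $\min\Gamma\ge4$. Finally, (ii) means
$\min\Gamma_1\ge4$, and $\min(\Gamma+e_1)=4$.
\end{proof}

There is no such equivalence in orders $36$ and $60$, although extremal
ternary codes generated by Hadamard matrices exist in both orders
(see \cite{AHM,Ton}). Here an extremal lattice has minimum norm $\ell+1$.

\begin{cor}\label{cor:36}
Let $m=3$ and $\ell\in\{3,5\}$, and suppose that $D$ is extremal. Then $D'$ has
a nonzero codeword of Euclidean norm at most $\ell^2$, or $\Gamma_3$ has a vector
of norm $\ell$.
\end{cor}
\begin{proof}
The code $D$ has $888$ or $41184$ words of weight $n$, according as $n=36$ or $60$
(see \cite[Table~1]{AHM}). Lift such a word to $v\in\{\pm1\}^n$, and let $x$ have
$\cE$-coordinates $\frac12v$. Then $\|x\|^2=\ell$. The $\cE$-coordinates of
$x-f_1$ are integral and congruent to $c_1-v$ modulo $3$, so
$x\in\Gamma_1+f_1\subset\Gamma_2\cup\Gamma_3$. There are more than $2n$ such
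vectors, so we may choose $x\notin\pm\cF$. If $x\in\Gamma_2$, then its
$\cF$-coordinates have norm $\ell^2$ and are not all divisible by $\ell$.
\end{proof}

\begin{rem}
The condition $d\le\mu$ in Theorem~\ref{thm:min}~(iii) cannot be dropped.
Let $Q$ be the symmetric Paley conference matrix of order $18$, and let
\[
H=\begin{bmatrix}Q+I&Q-I\\Q-I&-Q-I\end{bmatrix}.
\]
This matrix is symmetric, and its rows span the extremal Pless code with
generator matrix $\begin{bmatrix}I&Q\end{bmatrix}$ \cite{Pless}. So, for
$\ell=m=3$, both $D$ and $D'$ have minimum weight $12$. Hence $\min\Gamma\ge4$,
while $\min\Gamma_3=3=\mu$ by Corollary~\ref{cor:36}.

We also note that $\min\Gamma_3\le\min\{2\ell,2m,\ell+m-1\}$ by
Theorem~\ref{thm:min}. Therefore $\Gamma_3$ can be extremal only if $\ell,m\le5$
and $n\ne100$, that is, in the orders $16$, $24$, $32$, $36$, $40$, $48$, $60$,
$64$ and $80$. We do not know whether there is a similar equivalence in orders
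$64$ and $80$.
\end{rem}

\section{Lattices of dimension 48}

We begin with three lemmas which do not involve Hadamard matrices.
The first is an application of Venkov's method \cite{Venkov}.

\begin{lem}\label{lem:venkov}
Let $\Lambda$ be an even unimodular lattice of dimension $48$.
\begin{itemize}
\item[{\rm(i)}]
If $\min\Lambda=2$, then $\tau(\Lambda)\ge2256$.
\item[{\rm(ii)}]
If $\min\Lambda=4$, then $\tau(\Lambda)\ge96$. If equality holds, then the vectors
of norm $4$ form a $4$-frame together with its negative.
\end{itemize}
In particular, $\Lambda$ is extremal if $\tau(\Lambda)<96$.
\end{lem}
\begin{proof}
For $v\in\R^{48}$, the polynomial $P(x)=(x,v)^2-\frac1{48}\|x\|^2\|v\|^2$ is
harmonic. So $\sum_{x\in\Lambda}P(x)q^{\|x\|^2}$, where $q=e^{\pi iz}$, is a cusp form
of weight $26$ for $SL(2,\Z)$ (see \cite[Chapter~3]{Eb}). The space of such forms is
spanned by $q^2-48q^4+\cdots$. If $\rho$ is the number of vectors of norm $2$ in
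$\Lambda$, then we obtain
\begin{equation}\label{eq:venkov}
\sum_{x\in\Lambda,\ \|x\|^2=4}(x,v)^2+48\sum_{x\in\Lambda,\ \|x\|^2=2}(x,v)^2
=\Bigl(\frac{\tau(\Lambda)}{12}+2\rho\Bigr)\|v\|^2.
\end{equation}

(i) Let $v\in\Lambda$ have norm $2$. For $i=0,1$, let $\rho_i$ be the number of
$x\in\Lambda$ of norm $2$ with $|(x,v)|=i$, so that $\rho=2+\rho_0+\rho_1$.
The vectors $x\pm v$ with $\|x\|^2=2$ and $(x,v)=0$ contribute $8\rho_0$ to the first
sum in (\ref{eq:venkov}). Hence
\[
8\rho_0+48(8+\rho_1)\le\frac{\tau(\Lambda)}{6}+4(2+\rho_0+\rho_1),
\]
and $\tau(\Lambda)\ge6\cdot376=2256$.

(ii) Let $v\in\Lambda$ have norm $4$. Then (\ref{eq:venkov}) reads
$\sum(x,v)^2=\tau(\Lambda)/3$. The terms $x=\pm v$ contribute $32$. So
$\tau(\Lambda)\ge96$, and equality forces all other vectors of norm $4$ to be
orthogonal to $v$.
\end{proof}

Let $L$ be an odd unimodular lattice of dimension $48$, and $L_0$ its even sublattice.
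The shadow $S=L_0^*\setminus L$ consists of the vectors $s$ with
$2(s,x)\equiv\|x\|^2\pmod2$ for all $x\in L$. It is the union of two cosets of $L_0$,
and adjoining either coset to $L_0$ gives an even unimodular lattice.
We call these the even neighbors of $L$. Every pair $\Lambda,\Lambda'$ of neighboring
even unimodular lattices arises in this way. Indeed, put $L_0=\Lambda\cap\Lambda'$, and
take $x\in\Lambda\setminus L_0$ and $x'\in\Lambda'\setminus L_0$. Then
$(x,x')\in\frac12+\Z$, so $L=L_0\cup(L_0+x+x')$ is odd unimodular.

The next lemma is an instance of the shadow method of Conway and Sloane \cite{CS}.

\begin{lem}\label{lem:shadow}
Let $L$ be an odd unimodular lattice of dimension $48$ with $N_k$ vectors of norm $k$.
If $N_1=0$ and the shadow $S$ has no vector of norm $2$, then
\[
\tau(S)=2400+72N_2-24N_3+N_4.
\]
\end{lem}
\begin{proof}
By \cite{CS}, there are constants $a_0,\dots,a_6$ such that
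\begin{align*}
\sum_{x\in L}q^{\|x\|^2}&=\sum_{j=0}^6a_j\theta_3(q)^{48-8j}\Delta_8(q)^j,\\
\sum_{s\in S}q^{\|s\|^2}&=\sum_{j=0}^6\frac{a_j}{(-16)^j}\,
\theta_4(q^2)^{8j}\theta_2(q)^{48-8j}.
\end{align*}
Here $\theta_2,\theta_3,\theta_4$ are the Jacobi theta series and
$\Delta_8=q-8q^2+28q^3-64q^4+\cdots$. The $j$-th term of the second sum begins with
$(-16)^{-j}2^{48-8j}a_jq^{12-2j}$. Since $S$ has no vector of norm $0$ or $2$, we have
$a_6=a_5=0$ and $\tau(S)=a_4$. Modulo $q^5$,
\begin{align*}
\theta_3^{48}&\equiv1+96q+4512q^2+138368q^3+3113376q^4,\\
\theta_3^{40}\Delta_8&\equiv q+72q^2+2508q^3+56256q^4,\\
\theta_3^{32}\Delta_8^2&\equiv q^2+48q^3+1080q^4,\\
\theta_3^{24}\Delta_8^3&\equiv q^3+24q^4,\\
\theta_3^{16}\Delta_8^4&\equiv q^4.
\end{align*}
Comparing coefficients, we find $a_0=1$, $a_1=-96$, $a_2=2400+N_2$,
$a_3=N_3-48N_2-12800$ and $a_4=2400+72N_2-24N_3+N_4$.
\end{proof}

The first assertion of the following lemma is well known, and is used in
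\cite[Section~3.1]{Nebe}. The second is reminiscent of Verheiden's theorem \cite{Ver}
that $n-7$ mutually orthogonal $(\pm1)$-rows of length $n$ extend to a Hadamard matrix.

\begin{lem}\label{lem:frame}
Let $L$ be a unimodular lattice of dimension $n$ with no vector of norm $1$, $2$ or $4$,
and let $\pm e_1,\dots,\pm e_k$ be its vectors of norm $3$.
Then $e_1,\dots,e_k$ are mutually orthogonal, and either $k=n$ or $k\le n-8$.
\end{lem}
\begin{proof}
If $i\ne j$ and $(e_i,e_j)\ne0$, then one of $e_i\pm e_j$ has norm $2$ or $4$.
This proves the first assertion.

Suppose that $r=n-k$ satisfies $1\le r\le7$. Let $\pi$ be the orthogonal projection onto
$W=\{e_1,\dots,e_k\}^\perp$. The lattice $K=L\cap W$ has rank $r$, and $K^*=\pi(L)$
because $L$ is unimodular. For $x\in L$, we have
\[
3\pi(x)=3x-\sum_{i=1}^k(x,e_i)e_i\in K.
\]
Thus $3K^*\subset K\subset K^*$, and $\det K$ divides $3^r$. If $\det K=3^r$, then
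$K=3K^*$, so $\frac1{\sqrt3}K$ is unimodular. As $r\le7$, it is isometric to $\Z^r$,
and $\min K=3$. Otherwise
\[
(\min K)^r\le\gamma_r^r\,3^{r-1}<5^r,
\]
since the Hermite constants satisfy $\gamma_r^r=1,\frac43,2,4,8,\frac{64}3,64$ for
$r=1,\dots,7$ (see \cite[Chapter~1]{SPLAG}). In both cases, $K$ has a nonzero vector of
norm at most $4$. This vector must have norm $3$, and it is orthogonal to every $e_i$.
This is a contradiction.
\end{proof}

For a Hadamard matrix of order $48$, we take $(\ell,m)=(4,3)$. Then $M_1\cong A(C_3)$ is
an odd unimodular lattice with even sublattice $M$, and its even neighbors are
$M_2\cong A(C'_4)$ and $M_3=\Lambda(H)$.

\begin{thm}\label{thm:count}
Let $H$ be a Hadamard matrix of order $48$, and let $A_i$ be the number of codewords of
weight $i$ in $C_3$. Set
\[
\alpha=\tau(A(C'_4))-96,\qquad\beta=\tau(\Lambda(H)).
\]
Then
\begin{equation}\label{eq:sum}
\alpha+\beta=3(A_{12}+A_9-9A_6),
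\end{equation}
and
\begin{equation}\label{eq:bounds}
A_{12}+9A_9+15A_6\le\alpha,\ \beta\le2A_{12}-6A_9-42A_6.
\end{equation}
\end{thm}
\begin{proof}
Let $L=M_1$. By Theorem~\ref{thm:min}~(ii), $L$ has no vector of norm $1$, and its shadow
$S=(M+f_1)\cup(M+e_1+f_1)$ has minimum norm $4$. In particular $A_3=0$.
A vector of $L$ of norm $k$ is given by a lift of norm $3k$ of a codeword.
A nonzero entry of the codeword contributes $1,4,16,\dots$ to the norm of the lift, and
a zero entry contributes $0,9,\dots$. Hence
\[
N_2=A_6,\qquad N_3=96+A_9+6A_6,\qquad N_4=A_{12}+9A_9+15A_6.
\]
By Lemma~\ref{lem:shadow}, $\tau(S)=96+A_{12}-15A_9-57A_6$.
Since $\tau(M_2)+\tau(M_3)=2N_4+\tau(S)$, we obtain (\ref{eq:sum}).

Both $M_2$ and $M_3$ contain the $N_4$ vectors of norm $4$ of $M$, and $M_2$ also contains
the $96$ vectors $\pm f_j\notin M$. So $\alpha\ge N_4$ and $\beta\ge N_4$.
Subtracting these inequalities from (\ref{eq:sum}) gives the upper bounds.
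\end{proof}

We recover \cite[Theorem~19]{MT}, with two further equivalent conditions.

\begin{cor}\label{cor:48}
Let $H$ be a Hadamard matrix of order $48$. The following statements are equivalent:
\begin{itemize}
\item[{\rm(i)}] $C_3$ is extremal,
\item[{\rm(ii)}] $C'_4$ is extremal,
\item[{\rm(iii)}] $\Lambda(H)$ is extremal,
\item[{\rm(iv)}] $C_3$ has no codeword of weight $12$,
\item[{\rm(v)}] $C_3$ has fewer than $48$ codewords of weight $12$.
\end{itemize}
\end{cor}
\begin{proof}
By (\ref{eq:bounds}), if one of $A_{12},\alpha,\beta$ vanishes, then all of them vanish,
and so do $A_6$ and $A_9$. As $A_3=0$, this shows that (i) is equivalent to (iv).
By Lemma~\ref{lem:venkov}, (iii) is equivalent to $\beta=0$. Statement (ii) says that
$\pm f_j$ are the only nonzero vectors of norm at most $4$ in $M_2$, and this is
equivalent to $\alpha=0$ by Lemma~\ref{lem:venkov}~(i).
Finally, (iv) implies (v), and (v) implies $\beta\le2A_{12}<96$, hence (iii).
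\end{proof}

\begin{rem}
Both bounds in (\ref{eq:bounds}) are attained by $H=H_4\otimes H_{12}$, where $H_n$ is
a Hadamard matrix of order $n$. Here $C_3$ is the direct sum of four ternary Golay codes,
so any two of its words of weight $48$ are at even distance. A vector $x\in S$ of norm $4$
has $\cE$-coordinates $\frac12v$, where $v\in\{\pm1\}^{48}$ reduces to such a word.
Thus $x-f_1\in L$ has even norm, and $x\in M_2$. Therefore $\beta$ equals the lower bound,
and $\alpha$ equals the upper bound by (\ref{eq:sum}).
\end{rem}

We now drop the assumption that a Hadamard matrix is given.

\begin{thm}\label{thm:main}
Let $L$ be an odd unimodular lattice of dimension $48$ with even sublattice $L_0$.
Let $\Lambda$ and $\Lambda'$ be its even neighbors, labeled so that
$\tau(\Lambda)\le\tau(\Lambda')$. Then
\[
\tau(\Lambda)+\tau(\Lambda')\ge96,
\]
and equality is equivalent to each of the following statements:
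\begin{itemize}
\item[{\rm(i)}]
$L\cong A(C)$ for an extremal ternary self-dual code $C$,
\item[{\rm(ii)}]
$\Lambda$ is extremal, and $\Lambda'\cong A(C')$ for an extremal type~II code $C'$
over $\Z_4$,
\item[{\rm(iii)}]
$\tau(\Lambda)+\tau(\Lambda')<192$,
\item[{\rm(iv)}]
$\tau(L_0)=0$ and $\tau(\Lambda)+\tau(\Lambda')<480$,
\item[{\rm(v)}]
$\min L_0\ge6$, and $L$ has more than $80$ vectors of norm $3$,
\item[{\rm(vi)}]
there are a Hadamard matrix $H$ of order $48$ satisfying the conditions of
Corollary~\ref{cor:48}, and an isometry which maps $L$, $\Lambda'$, $\Lambda$ onto
$M_1$, $M_2$, $M_3$, respectively.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (vi) implies (i) and (ii). If (i) holds, then the nonzero vectors of norm at
most $4$ in $L$ form a $3$-frame together with its negative, so (v) holds.
If (ii) holds, then $\tau(\Lambda)=0$ and $\tau(\Lambda')=96$, so (iii) holds.
If (iii) holds, then $\tau(\Lambda)<96$. Hence $\Lambda$ is extremal by
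Lemma~\ref{lem:venkov}, and (iv) holds.

Assume (iv). By Lemma~\ref{lem:venkov}~(i), neither $\Lambda$ nor $\Lambda'$ has a
vector of norm $2$. So $\min L_0\ge6$, and the shadow $S$ has no vector of norm $2$.
Also $N_1=0$, since $2L\subset L_0$. Now Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:N3}
\tau(\Lambda)+\tau(\Lambda')=\tau(S)=2400-24N_3.
\end{equation}
Hence $N_3>80$, which is (v).

Assume (v). Then $L$ has no vector of norm $1$, $2$ or $4$, and it has at least $41$ pairs
of vectors of norm $3$. By Lemma~\ref{lem:frame}, these form a $3$-frame $\cE$ together with
its negative, and $N_3=96$. The $\cE$-coordinates of a vector of $S$ lie in $\frac12+\Z$, so
$\min S\ge4$. Thus (\ref{eq:N3}) holds again, and $\tau(\Lambda)+\tau(\Lambda')=96$.
Since $\tau(\Lambda)\le48$, Lemma~\ref{lem:venkov} shows that $\Lambda$ is extremal, and then
that the $96$ vectors of norm $4$ of $\Lambda'$ form a $4$-frame $\cF$ together with its negative.
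We have $\cF\subset S$, so the numbers $h_{ij}=2(e_i,f_j)$ are odd integers. Moreover,
\[
\sum_{j=1}^{48}h_{ij}h_{kj}=16(e_i,e_k)=48\delta_{ik}.
\]
Therefore $H=(h_{ij})$ is a Hadamard matrix, and $\cE,\cF$ satisfy (\ref{eq:ef}).
As $L_0$ has index $2$ in $L$ and in $\Lambda'$, it contains all $e_i\pm e_j$ and
$f_i\pm f_j$. Thus $M\subset L_0$, $M_1\subset L$ and $M_2\subset\Lambda'$.
The lattices $M_1$ and $M_2$ are unimodular by Lemma~\ref{lem:dual}. Hence $L=M_1$,
$\Lambda'=M_2$ and $\Lambda=M_3$. Since $\Lambda$ is extremal, (vi) holds.

We have shown that (i)--(vi) are equivalent, and that $\tau(\Lambda)+\tau(\Lambda')=96$
when they hold. When they fail, the sum is at least $192$.
\end{proof}

The following sharpens the criterion of \cite[Section~3.1]{Nebe}, from which we take the
passage from the vector $w$ to the lattice $L$.

\begin{cor}\label{cor:lattice}
Let $\Lambda$ be an extremal even unimodular lattice of dimension $48$.
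The following statements are equivalent:
\begin{itemize}
\item[{\rm(i)}]
$\Lambda\cong\Lambda(H)$ for a Hadamard matrix $H$ of order $48$,
\item[{\rm(ii)}]
$\Lambda$ has an even neighbor with fewer than $480$ vectors of norm $4$,
\item[{\rm(iii)}]
$\Lambda$ contains a sublattice isometric to $\sqrt3D_{41}$,
\item[{\rm(iv)}]
there is $w\in\Lambda$ of norm $12$ such that at least $80$ minimal vectors $x$ of
$\Lambda$ satisfy $(x,w)=6$.
\end{itemize}
\end{cor}
\begin{proof}
If (i) holds, then $\tau(M_2)=96$ by Corollary~\ref{cor:48}, and $M$ contains the lattice
$\langle e_i\pm e_j\rangle\cong\sqrt3D_{48}$. So (i) implies (ii) and (iii).
Statement (ii) gives Theorem~\ref{thm:main}~(iv), hence (i).

If (iii) holds, write the sublattice as $\langle e_i\pm e_j\mid1\le i,j\le41\rangle$,
where the $e_i$ are orthogonal vectors of norm $3$. Then $w=2e_1$ and $x=e_1\pm e_j$
$(2\le j\le41)$ satisfy (iv).

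Assume (iv). Since $w\notin2\Lambda$, the lattice $L_0=\{y\in\Lambda\mid(y,w)\in2\Z\}$ has
index $2$ in $\Lambda$, and $L=L_0\cup(L_0+\frac12w)$ is an odd unimodular lattice with even
sublattice $L_0$. The vectors $\pm\frac12w$ and $x-\frac12w$ are at least $82$ vectors of norm
$3$ in $L$. So Theorem~\ref{thm:main}~(v) holds, and (i) follows.
\end{proof}

Finally, let $C'$ be a type~II code over $\Z_4$ of length $48$ which contains $\allone$.
The vector $w=\frac12\allone\in A(C')$ has norm $12$. As above,
$L_0=\{y\in A(C')\mid(y,w)\in2\Z\}$ is the even sublattice of the odd unimodular lattice
$L=L_0\cup(L_0+\frac12w)$. One even neighbor of $L$ is $A(C')$, and we denote the other by
$\Lambda(C')$.

\begin{cor}\label{cor:Z4}
Let $C'$ be an extremal type~II code over $\Z_4$ of length $48$ containing $\allone$.
Then $\Lambda(C')$ is extremal if and only if $C'$ is generated by the rows of
$\frac12(H+J)$ for a normalized Hadamard matrix $H$.
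If $\Lambda(C')$ is not extremal, then it has at least $384$ vectors of norm $4$.
\end{cor}
\begin{proof}
Let $\cF$ consist of the doubles of the standard basis vectors, so that $A(C')=A_\cF(C')$.
The nonzero vectors of norm at most $4$ in $A(C')$ are the $\pm f_j$, and $(f_j,w)=1$.
Hence $\min L_0\ge6$.

Suppose that $\tau(\Lambda(C'))<384$. Then Theorem~\ref{thm:main}~(iv) holds, and so does (vi).
As $\tau(A(C'))=96$, the lattice $\Lambda(C')$ is the extremal one, and $A(C')$ corresponds to
$M_2$. The two frames in (vi) consist, up to sign and order, of the vectors of norm $3$ of $L$ and
those of norm $4$ of $A(C')$. So we may take the second frame to be $\cF$, and
$e_1=\frac12w$. Then $H$ is normalized, and $A_\cF(C')=M_2=A_\cF(C'_4)$. Thus $C'=C'_4$.

Conversely, if $C'=C'_4$ for a normalized Hadamard matrix $H$, then $e_1=\frac12w$, $L_0=M$ and
$\Lambda(C')=\Lambda(H)$. This lattice is extremal by Corollary~\ref{cor:48}.
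\end{proof}

\begin{rem}
The number $192$ in Theorem~\ref{thm:main}~(iii) cannot be increased. Let $\Lambda=A_\cF(C')$,
where $C'$ is an extremal type~II code over $\Z_4$ of length $48$. Set
$L_0=\{y\in\Lambda\mid(y,f_1)\in2\Z\}$ and $L=L_0\cup(L_0+\frac12f_1)$. The vector $\frac12f_1$ has
norm $1$, and the reflection in it interchanges the two even neighbors of $L$. So each of them has
$96$ vectors of norm $4$.

We do not know whether the number $480$ is best possible. By (\ref{eq:N3}) and the proof of
Lemma~\ref{lem:frame}, the borderline case has $40$ pairs of vectors of norm $3$, and our
argument stops there because it does not exclude $K\cong\sqrt3E_8$. Neither do we decide the question,
recorded in \cite{MT}, whether the lattice $P_{48n}$ comes from a ternary code.
By Corollary~\ref{cor:lattice}, it does if and only if it contains $\sqrt3D_{41}$.
\end{rem}

\end{document}
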